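\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
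\newcommand{\cW}{\mathcal W}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\li}{\lambda^{[i]}}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[Morse inequalities at points of excessive multiplicity]{Morse inequalities for ordered eigenvalues at points of excessive multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkolaiko and Zelenko proved Morse inequalities for the ordered eigenvalues of a generic family of self-adjoint matrices. The non-smooth part of the contribution of a critical point turned out not to depend on the family. They asked what happens when the multiplicity exceeds the von Neumann--Wigner bound, as it often does under symmetry.

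We prove a topological Morse lemma and Morse inequalities for non-degenerate critical points of arbitrary excess, and describe the local homology through a convex body of density matrices determined by the first derivative of the family. We then find all cases in which this homology, or its Poincar\'e polynomial, is independent of the family. Apart from explicit trivial cases, the homology is independent exactly when the excess is at most $1$ for real matrices and at most $2$ for Hermitian ones. At the next excess it depends on a Berry phase or a Chern number. In these ranges the Morse contribution is given in closed form. When the excess is unrestricted, every finite complex occurs as the lower link of a critical point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be $\R$ or $\C$, let $\beta=\dim_\R\FF$, and let $\Sym_n$ be the space of self-adjoint $n\times n$ matrices over $\FF$. A smooth family $\F\colon M\to\Sym_n$ on a manifold without boundary has ordered eigenvalues $\lambda_1\le\dots\le\lambda_n$. These functions are locally Lipschitz but in general not smooth where they meet. Their critical points give the band edges and the van Hove singularities of periodic operators.

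Berkolaiko and Zelenko \cite{BZ}, building on \cite{APS,Ag,GM}, established Morse inequalities for $\lambda_k$ when $\F$ is generic. At a critical point of multiplicity $\nu$ their theorem needs a transversality condition, which forces $\dim M\ge s(\nu)$, where
\begin{equation}\label{eq:s}
s(\nu):=\dim\Sym_\nu-1,\qquad s(1)=0,\qquad s(a+b)=s(a)+s(b)+1+\beta ab .
\end{equation}
A triple eigenvalue thus requires five parameters over $\R$ and eight over $\C$, whereas symmetry produces triple eigenvalues with far fewer. In \cite[Section 2.3]{BZ} they ask for a classification of the Morse contributions of such points. They suggest that the contribution is still independent of the family when the excess $s(\nu)-\dim M$ is $1$, and leave higher excess open. We know of no later work on this question.

The purpose of this paper is to remove the transversality condition. We will
\begin{enumerate}
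\item define non-degenerate critical points of any excess and prove Morse inequalities for them;
\item describe their local homology groups;
\item decide exactly when these groups depend on the family.
\end{enumerate}

\subsection{Non-degenerate critical points of arbitrary excess}

We write $\langle A,B\rangle=\Tr AB$, and $A>B$ if $A-B$ is positive definite. A \term{density matrix} is a positive semidefinite matrix of trace one. The $i$-th largest eigenvalue of $A$ is denoted $\li(A)$.

\begin{definition}
For a real subspace $L\subset\Sym_\nu$, let $K_L$ be the set of density matrices in $L^\perp$. The \term{excess} of $L$ is $e=s(\nu)-\dim L$. A \term{complementary pair} consists of $A\in L\setminus\{0\}$ and $B\in K_L$ with $AB=0$. We call $L$ \term{critical} if $K_L\neq\emptyset$, \term{degenerate} if it has a complementary pair, and \term{admissible} if it is critical and not degenerate.
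\end{definition}

Suppose that $\lambda^*=\lambda_k(x)$ has multiplicity $\nu$ and is the $i$-th from the top among the $\nu$ coinciding eigenvalues. As in \cite{BZ}, $i$ is the \term{relative index}. Choose an isometry $\U$ from $\FF^\nu$ onto the eigenspace, and put
\[
\cH_x\colon T_xM\to\Sym_\nu,\quad z\mapsto\U^*\,d\F(z)\,\U,\qquad L_x=\Ran\cH_x .
\]
The point $x$ is \term{critical} if $L_x$ is critical, and \term{regular} otherwise. It is regular exactly when $L_x$ contains a positive definite matrix, and then the sublevel sets do not change at $x$ \cite[Theorem 1.5]{BZ}. For $B\in K_{L_x}$ define a quadratic form on $\Ker\cH_x$ by
\begin{equation}\label{eq:Q}
\cQ_B(z)=\big\langle B,\ \U^*\big(d^2\F(z,z)-2\,d\F(z)\,(\F(x)-\lambda^*)^{-1}\,d\F(z)\big)\U\big\rangle ,
\end{equation}
where the inverse is extended by zero on the eigenspace.

\begin{definition}\label{def:nondeg}
A critical point $x$ is \term{non-degenerate} if
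\begin{itemize}
\item[(N)] $L_x$ is admissible, and
\item[(S)] $\cQ_B$ is non-singular for every $B\in K_{L_x}$.
\end{itemize}
Since $K_{L_x}$ is convex, all the forms $\cQ_B$ then have the same negative index $\mu(x)$.
\end{definition}

\begin{remark}\label{rem:compare}
For $e=0$ these are the conditions (N) and (S) of \cite{BZ}. For any $e$, condition (N) holds for a generic critical subspace of the given dimension (Lemma~\ref{lem:walls}). If $\cH_x$ is injective, then (S) is vacuous and $e=s(\nu)-\dim M$. If the multiplicity stays equal to $\nu$ along a submanifold $S$ with $T_xS=\Ker\cH_x$, then every $\cQ_B$ is the Hessian of $\lambda_k|_S$. These assertions are checked in Sections~\ref{sec:morse} and~\ref{sec:geom}.
\end{remark}

For a non-empty compact convex set $K$ of density matrices, define
\begin{equation}\label{eq:R}
\cR^i_K=\{R\ge0:\ \Tr R=1,\ \rank R<i,\ \langle R,B\rangle>0\text{ for all }B\in K\}.
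\end{equation}
For a critical subspace $L$, write $\cR^i_L=\cR^i_{K_L}$. Let $\fH^i_L$ be the graded group $(\fH^i_L)_m=\widetilde H_{m-1}(\cR^i_L)$, where $\widetilde H_{-1}(\emptyset)=\Z$, and let $\fT^i_L(t)$ be its Poincar\'e polynomial. Shifts are written $\fH[a]_m=\fH_{m-a}$. For a neighborhood $U$ of $x$, put $U^{\pm\varepsilon}=\{y\in U:\lambda_k(y)\le\lambda^*\pm\varepsilon\}$.

\begin{theorem}\label{thm:main}
Let $x$ be a non-degenerate critical point of $\lambda_k$, of any excess. Put $L=L_x$ and $\mu=\mu(x)$.
\begin{enumerate}
\item The critical point $x$ is isolated. There is a homeomorphism $h$ from a neighborhood of $0$ in $L\times\R^\mu\times\R^{\dim\Ker\cH_x-\mu}$ onto a neighborhood of $x$, with $h(0)=x$ and
\[
\lambda_k\big(h(A,z_-,z_+)\big)=\lambda^*+\li(A)-|z_-|^2+|z_+|^2 .
\]
\item There are arbitrarily small balls $U$ around $x$ such that $H_*(U^{+\varepsilon},U^{-\varepsilon})\cong\fH^i_L[\mu]$ for all small $\varepsilon>0$.
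\item If $M$ is compact and every critical point of $\lambda_k$ is non-degenerate, then
\[
\sum_{x\ \mathrm{critical}}t^{\mu(x)}\,\fT^{i(x)}_{L_x}(t)-P_M(t)=(1+t)R(t),
\]
where $P_M$ is the Poincar\'e polynomial of $M$ and $R$ has non-negative coefficients.
\end{enumerate}
\end{theorem}

Homology has integer coefficients unless stated otherwise. Theorems~\ref{thm:main} and~\ref{thm:geom}, and all exact sequences below, also hold with coefficients in a field, with the same proofs.

\subsection{Geometry of the local homology groups}

Let $\Gr(j,n)$ be the Grassmannian of $j$-planes in $\FF^n$. Let $\widetilde\Z^{a}$ be the orientation system of its tautological bundle if $\FF=\R$ and $a$ is odd, and the constant system $\Z$ otherwise. For $e=0$, the groups $\fH^i_L$ were found in \cite[Theorems 1.12 and 1.14]{BZ}. They are
\[
(\fH^i_\nu)_m:=H_{m-s(i)}\big(\Gr(i-1,\nu-1);\widetilde\Z^{i-1}\big),
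\]
with Poincar\'e polynomials
\begin{equation}\label{eq:BZ}
\fT^i_\nu=t^{s(i)}\cdot
\begin{cases}
\binom{\nu-1}{i-1}_{t^2},&\FF=\C,\\[3pt]
\binom{\lfloor(\nu-1)/2\rfloor}{(i-1)/2}_{t^4},&\FF=\R,\ i\text{ odd},\\[3pt]
t^{\nu-i}\binom{\nu/2-1}{i/2-1}_{t^4},&\FF=\R,\ i\text{ and }\nu\text{ even},\\[3pt]
0,&\FF=\R,\ i\text{ even},\ \nu\text{ odd}.
\end{cases}
\end{equation}
Here $\binom{a}{b}_q$ is the Gaussian binomial coefficient. For $\FF=\R$ and coefficients in $\Z_2$, the polynomial is $t^{s(i)}\binom{\nu-1}{i-1}_t$. We set $\fH^i_\nu=0$ and $\fT^i_\nu=0$ unless $1\le i\le\nu$.

For positive excess, the local homology is assembled from these groups over the body $K_L$.

\begin{theorem}\label{thm:geom}
Let $L$ be critical and $K=K_L$.
\begin{enumerate}
\item There are sheaves $\mathcal M_q$ on $K$, with stalk $(\fH^i_{\rank B})_q$ at $B$, and a spectral sequence $H^p(K;\mathcal M_q)\Rightarrow(\fH^i_L)_{q-p}$. In particular,
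\[
\fT^i_L(-1)=\sum_r\chi_c\{B\in K:\rank B=r\}\;\fT^i_r(-1),
\]
where $\chi_c$ is the Euler characteristic with compact supports.
\item Suppose that a unit vector $v$ satisfies $Bv\neq0$ for all $B\in K$. Such a vector exists if $L$ is admissible and $e\le\beta(\nu-1)$. Let
\[
G=\{V\in\Gr(i,\nu):v\in V\}\cong\Gr(i-1,\nu-1),\qquad
\Sigma=\{(B,V)\in K\times G:V\cap\Ker B\ne0\}.
\]
Then, with $g=\dim G=\beta(i-1)(\nu-i)$,
\begin{equation}\label{eq:grass}
(\fH^i_L)_m\cong H^{g+s(i)-m}\big(K\times G,\Sigma;\widetilde\Z^{\nu-i}\big).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Dependence on the family}

Let $L$ be admissible and $d=\dim L=s(\nu)-e$. The extreme relative indices are simple: $\fH^1_L$ is $\Z$ in degree $0$, and $\fH^\nu_L$ is $\Z$ in degree $d$ (Section~\ref{sec:geom}). So we assume $1<i<\nu$.

The set $K_L$ is a convex body of dimension $e$. If $e\le\beta+1$, every matrix on its boundary has a one-dimensional kernel (Lemma~\ref{lem:K}), and the kernels form a line bundle over the sphere $\partial K_L$. For $e=\beta+1$, let $\gamma(L)$ be the characteristic number of this bundle. Over $\R$, it is $0$ if the bundle over the circle is trivial and $1$ otherwise, so it records a Berry phase. Over $\C$, it is the absolute value of the Chern number over the $2$-sphere. For other values of $e$ put $\gamma(L)=0$. Finally, let
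\begin{equation}\label{eq:Tc}
\fT^{[c]}=\fT^i_{\nu-c}+t^{\,d-s(\nu-c)}\,\fT^{i-c}_{\nu-c}.
\end{equation}

\begin{theorem}\label{thm:small}
Let $L$ be admissible, $1<i<\nu$ and $1\le e\le\beta+1$.
\begin{enumerate}
\item If $e\le\beta$, then $\fH^i_L\cong\fH^i_{\nu-1}\oplus\fH^{i-1}_{\nu-1}[d-s(\nu-1)]$.
\item We have $\fT^i_L=\fT^{[1]}$ if $\gamma(L)=0$, and $\fT^i_L=\fT^{[2]}$ otherwise. For $\FF=\R$ the same holds with coefficients in $\Z_2$.
\item If $\FF=\C$ and $\gamma=\gamma(L)\neq0$, the torsion of $\fH^i_L$ is a sum of $\binom{\nu-3}{i-2}$ copies of $\Z/\gamma\Z$.
\end{enumerate}
\end{theorem}

The next theorem answers the question of Berkolaiko and Zelenko about independence for all values of the parameters.

\begin{theorem}\label{thm:sharp}
Fix $\FF$, $1<i<\nu$ and $0\le e<s(\nu)$, and let $L$ range over the admissible subspaces of excess $e$.
\begin{enumerate}
\item The graded group $\fH^i_L$ is independent of $L$ if and only if either $e\le\beta$, or $d=1$ and $\nu=2i-1$.
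\item The polynomial $\fT^i_L$ is independent of $L$ if and only if one of these two conditions holds, or $\FF=\R$ and one of the following holds:
\begin{itemize}
\item[(a)] $e=2$, and $\nu$ is even or $i$ is odd;
\item[(b)] $e\in\{3,4\}$, and both $\nu$ and $i$ are odd.
\end{itemize}
In cases \textup{(a)} and \textup{(b)}, $\fT^i_L=\fT^{[2]}$.
\end{enumerate}
\end{theorem}

Without a bound on the excess, there is no restriction on the homotopy type.

\begin{theorem}\label{thm:univ}
For either field and every non-empty finite simplicial complex $\Delta$, there are $\nu$, $i$ and an admissible $L\subset\Sym_\nu$ such that $\cR^i_L$ is homotopy equivalent to $\Delta$.
\end{theorem}

Several tools come from earlier work. The contraction towards a rank one projector in Section~\ref{sec:geom} adapts an idea of Agrachev \cite{Ag}. Correspondences with convex fibers are used for systems of quadratic inequalities in \cite{AL}, and Theorem~\ref{thm:geom}(1) is in essence a Fourier--Sato transform \cite{KS}. Absence of complementary pairs is the non-degeneracy condition of semidefinite programming \cite{AHO}, applied to all of $K_L$. The hypersurfaces on which it fails are studied algebraically in \cite{JS}. For diagonal families, normal forms and local homology go back to \cite{BKS,APS}.

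\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$(\nu,i)$&$(3,2)$&$(4,2)$&$(4,3)$&$(5,2)$&$(5,3)$&$(5,4)$\\ \hline
$e=0$ \cite{BZ}&$0$&$t^4$&$t^5$&$0$&$t^5+t^9$&$0$\\ \hline
$e=1$&$2t^2$&$t^3$&$t^5$&$2t^4$&$t^5+t^8$&$2t^9$\\ \hline
$e=2$, $\gamma=0$&$t+t^2$&$t^2$&$t^5$&$t^3+t^4$&$t^5+t^7$&$t^8+t^9$\\ \hline
$e=2$, $\gamma=1$&$0$&$t^2$&$t^5$&$0$&$t^5+t^7$&$0$\\ \hline
\end{tabular}
\smallskip
\caption{The polynomials $\fT^i_L$ for $\FF=\R$.}
\end{table}

\section{Examples, an application and open questions}

\subsection{Examples}

\begin{example}\label{ex:W}
Let $\nu\ge3$, and let $Z\subset\FF^{\nu-1}$ be a real subspace of dimension $e\ge1$. Put
\[
W_1=\left\{\begin{pmatrix}\tau&z^*\\ z&\tau I_{\nu-1}\end{pmatrix}:\tau\in\R,\ z\in Z\right\},\qquad
W_2=\{P\oplus(\Tr P)I_{\nu-2}:P\in\Sym_2\}.
\]
Each space contains a positive definite matrix, and each of its singular density matrices $B$ has corank one. If $AB=0$ for such a $B$, then $A$ is semidefinite, so it is orthogonal to a positive definite matrix only if $A=0$. Hence $W_1^\perp$ and $W_2^\perp$ are admissible, with excess $e$ and $\beta+1$ respectively. For $W_1$ the kernel bundle has the nowhere zero section $(\tau,-z)$, so $\gamma=0$. For $W_2$ it is the tautological bundle of a projective line, so $\gamma=1$.
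\end{example}

\begin{example}
For $\FF=\R$, $\nu=3$ and $e=2$, these subspaces are the ranges of the linear families
\[
\F_1(x)=\begin{pmatrix}-2x_1&0&0\\0&x_1+x_2&x_3\\0&x_3&x_1-x_2\end{pmatrix},\qquad
\F_2(x)=\begin{pmatrix}-x_1&0&x_2\\0&-x_1&x_3\\x_2&x_3&x_1\end{pmatrix}.
\]
Let $r=(x_2^2+x_3^2)^{1/2}$. The middle eigenvalue of $\F_1$ is negative when $x_1<-r$ or $0<x_1<r$. On the unit sphere this is a disc together with an annulus, so the contribution is $t+t^2$. The middle eigenvalue of $\F_2$ is $-x_1$, so the contribution is $0$.
\end{example}

\begin{example}
Let $\FF=\C$, and let $L^\perp$ be spanned by $I$ and the three spin matrices of the irreducible $\nu$-dimensional representation of $SU(2)$. Then $L$ is admissible by the argument of Example~\ref{ex:W}, with $e=3$ and $\gamma=\nu-1$. So torsion of every order occurs for Hermitian families, although none occurs at excess zero.
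\end{example}

\subsection{An application}

The description of extrema in \cite[Section 2.2]{BZ} extends to a large range of excess.

\begin{corollary}
Let $x$ be a non-degenerate critical point of $\lambda_k$ with $e\le\beta(\nu-1)$. Then $x$ is a local minimum if and only if $i=1$ and $\mu(x)=0$. It is a local maximum if and only if $i=\nu$ and $\mu(x)=\dim\Ker\cH_x$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:dual} below, $x$ is a minimum exactly when $\mu(x)=0$ and $\cR^i_{L_x}=\emptyset$. This set is empty for $i=1$. For $i>1$ it contains $vv^*$, with $v$ as in Theorem~\ref{thm:geom}(2). For maxima, replace $\F$ by $-\F$.
\end{proof}

\subsection{Open questions}

For a fixed excess $e>\beta+1$ we have the descriptions in \eqref{eq:R} and Theorem~\ref{thm:geom}, but in general no list of the polynomials that occur. Also, a symmetry can force (N) or (S) to fail, as it may at a quadratic band touching. We do not compute the contributions of such points.

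\section{A topological Morse lemma: part (1) of Theorem~\ref{thm:main}}\label{sec:morse}

Let $f$ be an ordered eigenvalue of a smooth family $\G$. For a tangent vector $\xi$ at $x$, put
\[
\sigma_\G(x,\xi)=\min\{u^*(d\G(x)\xi)u:\ |u|=1,\ \G(x)u=f(x)u\}.
\]
This is concave and positively homogeneous in $\xi$, and lower semicontinuous in the pair $(\G(x),d\G(x)\xi)$. By first order perturbation theory \cite[Theorem II.5.4]{Kato}, the right derivative of $f$ along a smooth curve is at least $\sigma_\G(x,\dot x)$.

The point $x$ is regular exactly when $\sigma_\G(x,\xi)>0$ for some $\xi$. It is critical exactly when some density matrix $B$ satisfies
\begin{equation}\label{eq:crit}
\G(x)B=f(x)B,\qquad B\perp\Ran d\G(x).
\end{equation}
Thus regular points form an open set, and a compact set of regular points stays regular under a $C^1$-small change of $\G$. A partition of unity gives a vector field on the regular set along which $f$ strictly increases.

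Let $T=L\times Z$ be a product of Euclidean spaces. Put
\[
\delta_\tau(A,z)=(\tau^2A,\tau z),\qquad \rho(A,z)=(|A|^2+|z|^4)^{1/4}.
\]
For a matrix function $E$ on $T$, let $E_\tau=\tau^{-2}E\circ\delta_\tau$. Let $\|E\|$ be the supremum of $|E_\tau|+|dE_\tau|$ over $\tau>0$ and over the hypersurface $\{\rho=1\}$. The next lemma is a non-smooth version of Kuo's argument \cite{Kuo}.

\begin{lemma}\label{lem:kuo}
Let $\G_0$ be a smooth family on $T$ with $\G_0\circ\delta_\tau=\tau^2\G_0$, such that $f_0=\li\circ\G_0$ has no critical point in $T\setminus\{0\}$. There is $\eta>0$ with the following property. If $\G$ is smooth and $\|\G-\G_0\|<\eta$, then $f=\li\circ\G$ has no critical point in $T\setminus\{0\}$, and $f\circ h=f_0$ for a homeomorphism $h$ of $T$ fixing $0$.
\end{lemma}

\begin{proof}
Choose a smooth field $\xi$ along $\{\rho=1\}$ with $\sigma_{\G_0}(x,\xi)\ge2$, and extend it to $T\setminus\{0\}$ by $\xi(\delta_\tau x)=\delta_\tau\xi(x)$. By compactness, semicontinuity and scaling, $\sigma_\G(x,\xi)\ge\rho(x)^2$ on $T\setminus\{0\}$ when $\eta$ is small. So there are no critical points there.

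The derivative of $\log\rho$ along $\xi$ is bounded by a constant $C$, so the flow $\Phi_u$ of $\xi$ is complete. Both $f$ and $f_0$ strictly increase along it. Over each of the time intervals $[-1,0]$ and $[0,1]$, they increase along the orbit of $x$ by at least $\exp(-2C)\rho(x)^2$. On the other hand, $|f-f_0|\le\eta\rho^2$. If $\eta<\exp(-2C)$, there is therefore a unique $u(x)$ with $f(\Phi_{u(x)}x)=f_0(x)$. It is continuous in $x$, and $|u(x)|<1$.

Put $h(x)=\Phi_{u(x)}x$ and $h(0)=0$. The map $h$ is continuous at $0$, since $\rho(h(x))\le\exp(C)\rho(x)$. Exchanging $f$ and $f_0$ gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (1)]
We may assume $\lambda^*=0$. Extend $\U$ to a smooth family of isometries onto the spectral subspace of the $\nu$ eigenvalues near $0$, and let $\G=\U^*\F\U$. Then $\lambda_k=\li\circ\G$ near $x$. Since $d\G=\U^*d\F\,\U+[\G,\U^*d\U]$, the two families have the same critical points near $x$, and $d\G(x)=\cH_x$.

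Let $Z=\Ker\cH_x$ and $Q(z)=\frac12d^2\G(z,z)$ for $z\in Z$. Differentiate $\F\U=\U\G$ twice in the direction $z$. The first derivative shows that the component of $\U'$ orthogonal to the eigenspace is $-\F(x)^{-1}\F'\U$. The second gives $\G''=\U^*\F''\U+2\,\U^*\F'\U'$. Hence
\[
\cQ_B(z)=2\langle B,Q(z)\rangle .
\]
So $\cQ_B$ is the restriction to $Z$ of the Hessian of $\langle B,\G\rangle$, a function with a critical point at $x$. On a submanifold $S$ as in Remark~\ref{rem:compare}, this function equals $\lambda_k$, which proves the statement about $S$ there. For $e=0$ such an $S$ exists by \cite[Proposition 1.9]{BZ}.

Identify a complement of $Z$ with $L$ by means of $\cH_x$. In the resulting coordinates $\G=A+Q(z)+E$, where $E_\tau=O(\tau)$ in $C^1$ on bounded sets. Multiplying $E$ by a cutoff function of $\rho/\tau_0$ leaves $\G$ unchanged near $0$ and makes $\|E\|=O(\tau_0)$. Fix $B_0\in K_L$ and consider
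\[
\G^u(A,z)=A+(1-u)Q(z)+\tfrac u2\cQ_{B_0}(z)I,\qquad 0\le u\le1 .
\]
Suppose that $(A,z)$ is critical for $\li\circ\G^u$, and let $B$ be as in \eqref{eq:crit}. Varying $A$ shows that $B\in K_L$. Varying $z$ shows that $z$ is in the kernel of $\cQ_{(1-u)B+uB_0}$, so $z=0$ by (S). Now $AB=\li(A)B$, and taking the trace gives $\li(A)=0$. Hence $AB=0$, and $A=0$ by (N).

So Lemma~\ref{lem:kuo} applies to every $\G^u$. It shows that $x$ is isolated and that $\li\circ\G$ is locally topologically equivalent to $\li\circ\G^0$. Since $[0,1]$ is connected, it also shows that $\li\circ\G^0$ is equivalent to $\li\circ\G^1=\li(A)+\frac12\cQ_{B_0}(z)$. Diagonalizing $\cQ_{B_0}$ completes the proof.
\end{proof}

\section{Sublevel sets: parts (2) and (3) of Theorem~\ref{thm:main}}

For a set $E\subset\Sym_\nu$, put $Y_E=\{A\in E:\li(A)<0\}$. For a non-empty compact convex set $K$ of density matrices, put
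\[
\Omega_K=\{A\in\Sym_\nu:\langle A,B\rangle>0\text{ for all }B\in K\}.
\]
The following duality requires no non-degeneracy.

\begin{proposition}\label{prop:dual}
For every critical subspace $L$ we have $Y_L\simeq\cR^i_L$. For every $K$ as above we have $Y_{\Omega_K}\simeq\cR^i_K$.
\end{proposition}

\begin{proof}
Let $E$ be $L$ (with $K=K_L$) or $\Omega_K$. In both cases $E$ is convex and $\langle A,B\rangle\ge0$ on $E\times K$. Let $X\simeq\cR^i_K$ be the set of positive multiples of elements of $\cR^i_K$. Let $\phi(A)$ be the positive part of $A-\li(A)I$. This matrix has rank less than $i$, and $\phi(A)>A$ whenever $\li(A)<0$. So $\phi$ maps $Y_E$ to $X$.

For $R\in X$, consider the convex set $E_R=\{A\in E:A<R\}$. It lies in $Y_E$, because $\li(R)=0$. It is also non-empty. For $E=\Omega_K$ it contains $R-\varepsilon I$ for small $\varepsilon$. For $E=L$, if $R+L$ contained no positive definite matrix, separation would give $B\in K$ with $\langle R,B\rangle\le0$. Since $A<R$ is an open condition on $R$, a partition of unity gives a continuous map $\psi\colon X\to Y_E$ with $\psi(R)\in E_R$.

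Both $A$ and $\psi\phi(A)$ lie in $E_{\phi(A)}$, so $\psi\phi$ is linearly homotopic to the identity. Next, put $A_u=(1-u)\psi(R)+uR$. For $u<1$ we have $A_u<R$ and $\langle A_u,B\rangle\ge0$ for $B\in K$, so $\phi(A_u)\in X$. Also $\phi(A_1)=R$. Thus $\phi(A_u)$ is a homotopy from $\phi\psi$ to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
Let $f_0=\li(A)-|z_-|^2+|z_+|^2$, and take $U=h(\{\rho\le\tau\})$. The dilations contract $U^{+\varepsilon}$ to a point. They also retract $U^{-\varepsilon}$ onto $\{\rho=\tau,\ f_0\le-\varepsilon\}$. For small $\varepsilon$, semialgebraic triviality shows that this set is homotopy equivalent to $\{\rho=\tau,\ f_0<0\}$, and hence to $\{f_0<0\}$.

The set $\{f_0<0\}$ retracts onto its part with $z_+=0$. That part is the union of the open sets $Y_L\times\R^\mu$ and $\{z_-\neq0,\ \li(A)<|z_-|^2\}$. The second set retracts onto $\R^\mu\setminus\{0\}$ by scaling $A$, and the intersection is $Y_L\times(\R^\mu\setminus\{0\})$. Hence $\{f_0<0\}$ is homotopy equivalent to the join of $Y_L$ and $S^{\mu-1}$. By Proposition~\ref{prop:dual},
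\begin{equation}\label{eq:local}
H_m(U^{+\varepsilon},U^{-\varepsilon})\cong\widetilde H_{m-1}(\{f_0<0\})\cong(\fH^i_L)_{m-\mu}.
\end{equation}
\end{proof}

The passage from local to global is standard (cf.\ \cite{Co}). We give it in the form needed later.

\begin{lemma}\label{lem:global}
Let $f$ be an ordered eigenvalue on a compact manifold, and let $a<b$ be regular values.
\begin{enumerate}
\item The inclusion $\{f<b\}\subset\{f\le b\}$ is a homotopy equivalence. So is $\{f\le a\}\subset\{f\le b\}$ if $[a,b]$ contains no critical value.
\item If $[a,b]$ contains a single critical value $c$, and the critical points $x$ at that level are non-degenerate, then
\[
H_*(\{f\le b\},\{f\le a\})\cong\bigoplus_x\fH^{i(x)}_{L_x}[\mu(x)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth vector field that vanishes on the critical set and along which $f$ strictly decreases elsewhere. Its flow proves (1).

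For (2), let $C$ be the finite set of critical points at level $c$. The flow moves each compact subset of $\{f\le c\}\setminus C$ into $\{f\le a\}$, so these two sets have the same homology. The sets $\{f\le c'\}$ with $c\le c'\le b$ are compact and locally contractible, by the flow near regular points and by the normal form near $C$. By (1) and the continuity of \v Cech cohomology, the inclusion $\{f\le c\}\subset\{f\le b\}$ is an isomorphism on cohomology, and hence on homology.

The group in (2) is therefore $H_*(\{f\le c\},\{f\le c\}\setminus C)$. By excision, it is the sum over $C$ of the groups $H_*(\{f_0\le0\},\{f_0\le0\}\setminus\{0\})$. Here $\{f_0\le0\}$ is contractible, and $\{f_0\le0\}\setminus\{0\}\simeq\{f_0<0\}$ by the flow in Lemma~\ref{lem:kuo}. Now use \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
The critical set is closed and discrete, hence finite. Filter $M$ by sublevel sets at regular values that separate the critical values. The claim follows from Lemma~\ref{lem:global} and the exact sequences of the pairs.
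\end{proof}

\section{The body of density matrices: proof of Theorem~\ref{thm:geom}}\label{sec:geom}

\begin{lemma}\label{lem:K}
Let $L$ be admissible with excess $e$, and let $K=K_L$.
\begin{enumerate}
\item $L$ contains no non-zero semidefinite matrix. The set $K$ has dimension $e$, and its relative interior consists of its positive definite elements.
\item The elements of $K$ of corank $c\ge1$ form a manifold of dimension $e-s(c)-1$, which is empty if this number is negative.
\item If $e\le\beta(\nu-1)$, there is a unit vector $v$ with $Bv\ne0$ for all $B\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\in L$ is semidefinite and $B\in K$, then $\langle A,B\rangle=0$ gives $AB=0$, so $A=0$. By separation, $L^\perp$ then contains a positive definite matrix, and (1) follows.

The normal space at $B$ to the manifold of matrices of corank $c$ is $\{A:AB=0\}$. It has dimension $s(c)+1$ and meets $L$ trivially. So $L^\perp$ is transverse to this manifold at $B$, which gives (2).

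By (2), the union of the projectivized kernels has dimension at most $\max_c\big(e-s(c)-1+\beta(c-1)\big)\le e-1$. The projective space of $\FF^\nu$ has dimension $\beta(\nu-1)$, and (3) follows.
\end{proof}

For $e=0$, part (1) shows that $L$ is admissible exactly when $L^\perp$ is spanned by a positive definite matrix, which is condition (N) of \cite{BZ}. For any $e$, part (1) gives $Y_L=\emptyset$ when $i=1$ and $Y_L=L\setminus\{0\}$ when $i=\nu$. This yields the groups $\fH^1_L$ and $\fH^\nu_L$ stated in the introduction.

Below, $H^*_c$ is sheaf cohomology with compact supports. We often use that it vanishes for a compact convex set with a non-empty compact convex subset removed.

\begin{proof}[Proof of Theorem~\ref{thm:geom}, part (2)]
Let $\mathcal T$ be the set of density matrices $R\in\Omega_K$ with $\dim(\Ran R+\FF v)\le i$. It contains $\cR^i_L$ and is star-shaped about $vv^*$. Hence $\fH^i_L\cong H_*(\mathcal T,\cR^i_L)$.

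Let $\cE$ be the set of pairs $(V,R)$, where $V\in G$ and $R$ is a density matrix with range in $V$. It is a bundle of closed $s(i)$-discs over $G$, with boundary $\{\rank R<i\}$. In the real case, let $w$ be the first Stiefel--Whitney class of the bundle $V$. Then $w_1(G)=(\nu-1)w$ and $w_1(S^2V)=(i+1)w$. So the orientation system of $\cE$ is $\widetilde\Z^{\nu-i}$. In the complex case $\cE$ is orientable.

Let $\cE_0\subset\cE$ be the closed set where $R\notin\Omega_K$, and let $\cE'=\cE\setminus\cE_0$. The projection $\cE'\to\mathcal T$ is proper and onto. The preimage of $\cR^i_L$ is $\partial\cE'$, and the projection is injective off $\partial\cE'$. Thus $\mathcal T$ is obtained by attaching the manifold $\cE'$ to $\cR^i_L$ along its boundary. Excision and Lefschetz duality give
\[
H_m(\mathcal T,\cR^i_L)\cong H_m(\cE',\partial\cE')\cong H^{g+s(i)-m}(\cE,\cE_0;\widetilde\Z^{\nu-i}).
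\]
Finally, let $\mathcal N=\{(B,V,R)\in K\times\cE:\langle R,B\rangle=0\}$. The pair $(K\times\cE,\mathcal N)$ projects onto $(\cE,\cE_0)$ and onto $(K\times G,\Sigma)$. Both projections, and their restrictions to $\mathcal N$, have non-empty compact convex fibers. The Vietoris--Begle theorem now gives \eqref{eq:grass}. The statement on the existence of $v$ is Lemma~\ref{lem:K}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}, part (1)]
Let $N=\dim\Sym_\nu$ and $C=\{A:\li(A)\ge0\}$. For any $K$, Proposition~\ref{prop:dual} and Poincar\'e duality in the open convex set $\Omega_K$ give
\begin{equation}\label{eq:PD}
\widetilde H_{m-1}(\cR^i_K)\cong H_c^{N-m}(C\cap\Omega_K).
\end{equation}
Put $\mathcal Z=\{(A,B)\in C\times K:\langle A,B\rangle>0\}$. The fiber of $\mathcal Z$ over $A\in C$ is $K$ if $A\in\Omega_K$, and has $H^*_c=0$ otherwise. Hence $H_c^*(\mathcal Z)\cong H^*_c(C\cap\Omega_K)$.

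The fiber of $\pi\colon\mathcal Z\to K$ over $B$ is $C\cap\Omega_{\{B\}}$. Let $P$ be the orthogonal projector onto $\Ran B$, and let $P_u=P+u(I-P)$. As $u$ goes from $1$ to $0$, the map $R\mapsto P_uRP_u/\Tr(P_uRP_u)$ retracts $\cR^i_{\{B\}}$ onto the set of density matrices on $\Ran B$ of rank less than $i$. For $i\le\rank B$ this is the space \eqref{eq:R} of excess zero in dimension $\rank B$, and for $i>\rank B$ it is convex. So by \eqref{eq:PD}, the sheaf $\mathcal M_q=R^{N-q}\pi_!\Z$ has stalk $(\fH^i_{\rank B})_q$.

The spectral sequence is the Leray spectral sequence of $\pi$ with compact supports. All the sets are semialgebraic, so the formula for $\fT^i_L(-1)$ follows from the additivity of $\chi_c$.
\end{proof}

\section{Small excess: proof of Theorem~\ref{thm:small}}\label{sec:small}

In this section $L$ is admissible, $1<i<\nu$ and $1\le e\le\beta(\nu-1)$. Fix $v$ as in Lemma~\ref{lem:K}(3), and put $j=i-1$. Writing $V=\FF v\oplus V'$ identifies $G$ with the Grassmannian of $j$-planes $V'\subset v^\perp$.

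Until Lemma~\ref{lem:pontr} we assume that every $B\in\partial K$ has corank one. By Lemma~\ref{lem:K}(2) this is automatic for $e\le\beta+1$. Let $\kappa(B)\in\PP(v^\perp)$ be the projection of the line $\Ker B$ to $v^\perp$. As a line bundle over $\partial K$, $\kappa$ is isomorphic to the kernel bundle. The set
\[
\Sigma=\{(B,V')\in\partial K\times G:\kappa(B)\subset V'\}
\]
is a bundle over $\partial K\cong S^{e-1}$ with fiber $G'=\Gr(j-1,\nu-2)$.

\begin{lemma}\label{lem:ring}
Let $e\ge\beta+1$. Take coefficients in $\Z_2$ if $\FF=\R$, and in $\Z$ if $\FF=\C$. Then the Poincar\'e polynomial of $\fH^i_L$ is $\fT^{[1]}$ if $\gamma=0$, and $\fT^{[2]}$ otherwise. For $\FF=\C$ and $\gamma\ne0$, the torsion is $(\Z/\gamma\Z)^{\binom{\nu-3}{i-2}}$.
\end{lemma}

\begin{proof}
Let $\mathsf c_j$ denote Stiefel--Whitney or Chern classes of tautological bundles. We use two facts from Schubert calculus \cite{Fu,MS}. The restriction $H^*(\Gr(j,n))\to H^*(\Gr(j-1,n-1))$ is onto, with kernel the ideal $(\mathsf c_j)$. This ideal is a direct summand with Poincar\'e polynomial $t^{\beta j}\binom{n-1}{j}_{t^\beta}$.

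Let $u$ generate $H^{e-1}(\partial K)$, and let $\pi\colon\Sigma\to G$ be the projection. By the Leray--Hirsch theorem, the kernel of $H^*(\Sigma)\to H^*(G')$ is $uH^*(G')$. So $\pi^*$ has the same kernel and cokernel as its restriction $\pi^*\colon(\mathsf c_j)\to uH^*(G')$. Over $\Sigma$ the bundle $V'$ contains $\kappa$, and $\mathsf c_1(\kappa)=\pm\gamma u$. Therefore
\[
\pi^*(\mathsf c_j\,y)=\pm\gamma\,u\,\mathsf c_{j-1}\,y|_{G'},\qquad y\in H^*(G).
\]
The image is $\gamma$ times the direct summand $u\,(\mathsf c_{j-1})$, which has rank $\binom{\nu-3}{i-2}$.

The kernel of $\pi^*$ is free, so $H^q(K\times G,\Sigma)$ is the sum of the kernel in degree $q$ and the cokernel in degree $q-1$. This gives the torsion. Now pass to the degree $m=g+s(i)-q$ of \eqref{eq:grass}, using that Gaussian binomials are palindromic. The ideal $(\mathsf c_j)$ contributes $\fT^i_{\nu-1}$, and $uH^*(G')$ contributes $t^{d-s(\nu-1)}\fT^{i-1}_{\nu-1}$. So the polynomial is $\fT^{[1]}$ if $\gamma=0$.

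If $\gamma\ne0$, then $e=\beta+1$, and the summand $u\,(\mathsf c_{j-1})$ accounts for $D=t^{\beta(\nu-2)}\fT^{i-1}_{\nu-2}$. The polynomial is then $\fT^{[1]}-(1+t)D$. The rule
\begin{equation}\label{eq:pascal}
\tbinom ab_q=\tbinom{a-1}{b}_q+q^{a-b}\tbinom{a-1}{b-1}_q
\end{equation}
gives $\fT^i_{\nu-1}=\fT^i_{\nu-2}+tD$ and $t^{d-s(\nu-1)}\fT^{i-1}_{\nu-1}=D+t^{d-s(\nu-2)}\fT^{i-2}_{\nu-2}$. Hence the polynomial equals $\fT^{[2]}$.
\end{proof}

\begin{lemma}\label{lem:LES}
Suppose that $\kappa\colon\partial K\to\PP(v^\perp)$ is homotopic to a constant map, and put $c=1$; or suppose that it is homotopic to a homeomorphism onto a projective line, and put $c=2$. Then there is a long exact sequence
\begin{equation}\label{eq:LES}
\cdots\to(\fH^i_{\nu-c})_m\to(\fH^i_L)_m\to\fH^{i-c}_{\nu-c}[d-s(\nu-c)]_m\to(\fH^i_{\nu-c})_{m-1}\to\cdots .
\end{equation}
For $c=1$ it splits.
\end{lemma}

\begin{proof}
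The bundle $\Sigma$ is pulled back by $\kappa$ from a bundle of flags. So the cohomology of $(K\times G,\Sigma)$ depends only on the homotopy class of $\kappa$. We may thus assume that $\kappa$ is the stated map onto $\PP(E)$, where $E\subset v^\perp$ has dimension $c$.

Project $(K\times G)\setminus\Sigma$ to $G$. The fiber is $K$ over the open set $O=\{V':V'\cap E=0\}$. It is the interior of $K$ over the closed set $G''=\{V':V'\supset E\}$. Elsewhere it is $K$ minus a boundary point, which has $H_c^*=0$. With coefficients $\widetilde\Z^{\nu-i}$ we get the exact sequence
\[
\cdots\to H^q_c(O)\to H^q(K\times G,\Sigma)\to H^{q-e}(G'')\to\cdots .
\]
The set $O$ is a vector bundle over $\Gr(i-1,\nu-c-1)$, and $G''=\Gr(i-c-1,\nu-c-1)$. The orientation system of $\Gr(\cdot,n)$ is $\widetilde\Z^{n}$. For $q=g+s(i)-m$, Poincar\'e duality identifies the first term with $(\fH^i_{\nu-c})_m$. It identifies the third with $\fH^{i-c}_{\nu-c}$ shifted by
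\[
\beta c(\nu-i)+s(i)-s(i-c)-e=d-s(\nu-c),
\]
where we used \eqref{eq:s}. For $c=1$, restriction to $\{B\}\times G$ with $B\in\partial K$ is a left inverse of the first map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $e\le\beta$, then $\kappa$ is null-homotopic, because $\PP(v^\perp)$ is $(\beta-1)$-connected. Lemma~\ref{lem:LES} gives (1) and (2) in this case. For $e=\beta+1$, Lemma~\ref{lem:ring} gives everything except the rational Betti numbers for $\FF=\R$ and $e=2$.

In that case, suppose first that $\nu\ge4$. Then $\pi_1(\PP(v^\perp))=\Z_2$, so Lemma~\ref{lem:LES} applies with $c=1+\gamma$. For $c=1$ we are done. For $c=2$ the shift is $2\nu-3$, and $s(i)-s(i-2)=2i-1$ when $i>2$. By \eqref{eq:BZ}, both outer terms of \eqref{eq:LES} have rational homology only in degrees congruent to $s(i)$ modulo $2$. So the connecting maps vanish over $\Q$.

If $\nu=3$, then $G$ is a circle and its twisted rational cohomology vanishes. Also $\Sigma\cong\partial K$ is a circle, on which the coefficients are trivial exactly when $\gamma=0$. So \eqref{eq:grass} gives $t+t^2=\fT^{[1]}$ for $\gamma=0$, and $0=\fT^{[2]}$ for $\gamma=1$.
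\end{proof}

We need one more computation, in which corank two is allowed.

\begin{lemma}\label{lem:pontr}
Let $\FF=\R$ and $e\in\{3,4\}$, and let $\nu$ and $i$ be odd. Then $\fT^i_L=\fT^{[2]}$ for every admissible $L$.
\end{lemma}

\begin{proof}
Write $\nu=2a+3$ and $i=2b+1$, with $1\le b\le a$. Then $e\le\nu-1$, so $v$ exists, and all coranks in $K$ are at most $2$. The manifold $G$ is orientable, and the coefficients in \eqref{eq:grass} are constant. We work over $\Q$.

Consider $\pi\colon(K\times G)\setminus\Sigma\to K$. Its fiber over a matrix $B$ of corank $c$ is an open set $O_B\subset G$ that retracts onto $\Gr(2b,2a+2-c)$. The map from $R^q\pi_!\Q$ to the constant sheaf $H^q(G)$ is, on stalks, the map $H_{g-q}(O_B)\to H_{g-q}(G)$. It is injective, because the rational cohomology of these Grassmannians is generated by the Pontryagin classes of the tautological bundle. For $c=1$ the image does not depend on $B$, since $SO(\nu-1)$ is connected. For $c=2$ the image is contained in that one, and equals it because $\fT^i_{\nu-2}=\fT^i_{\nu-1}$.

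So $R^q\pi_!\Q$ is the sum of a constant sheaf on $K$ and a constant sheaf on the interior of $K$ extended by zero. The Leray spectral sequence therefore lies in the columns $0$ and $e$, and in the rows $q\equiv g\pmod 4$. As $4\nmid e-1$, it degenerates. Hence
\[
\fT^i_L=\fT^i_{\nu-2}+t^{-e}(\fT^i_\nu-\fT^i_{\nu-2}),
\]
which equals $\fT^{[2]}$ by \eqref{eq:BZ} and \eqref{eq:pascal}.
\end{proof}

\section{Crossing a wall: proof of Theorem~\ref{thm:sharp}}

For larger excess we produce subspaces with different homology by passing through a degenerate one. Let $\mathbb G$ be the Grassmannian of $d$-dimensional subspaces of $\Sym_\nu$, and let $\cW\subset\mathbb G$ be the set of degenerate ones. The first lemma is a real form of the rank one property of coisotropic hypersurfaces; compare \cite{Ko,JS}.

\begin{lemma}\label{lem:walls}
The set $\cW$ is closed, semialgebraic and nowhere dense. There is a semialgebraic subset $\cW'\subset\cW$, of codimension at least two in $\mathbb G$, with the following property. For $L\in\cW\setminus\cW'$, the set $\cW$ is a smooth hypersurface near $L$, and the complementary pair $(A,B)$ of $L$ is unique up to scaling $A$.
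\end{lemma}

\begin{proof}
The triples $(L,A,B)$, with $(A,B)$ complementary for $L$ and $|A|=1$, form a compact semialgebraic set that projects onto $\cW$. Stratify this projection so that every stratum maps submersively onto a stratum of $\cW$ \cite[Section I.1.7]{GM}.

Along a smooth curve of triples, $\dot AB+A\dot B=0$. Multiply on the left by the projector onto $\Ran B$ and take the trace. This gives $\langle\dot A,B\rangle=0$. So the non-zero functional
\[
\dot L\mapsto\langle\dot L(A),B\rangle\quad\text{on}\quad T_L\mathbb G=\Hom(L,\Sym_\nu/L)
\]
annihilates the tangent space of the stratum through $L$, for every complementary pair of $L$. Hence no stratum is open. On a stratum of codimension one, the functional, and therefore $A\otimes B$, is unique up to a factor. Let $\cW'$ be the union of the remaining strata.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $d\ge2$ and $\nu=p+q+r$, with $p,r\ge1$ and $q\ge0$. Let $\mu_\pm$ be integers with
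\begin{equation}\label{eq:mu}
0\le\mu_+\le\beta rp,\qquad0\le\mu_-\le\beta rq,\qquad\mu_++\mu_-=d-s(r)-1 .
\end{equation}
Put $\mathfrak M_+=\fH^{i-p}_r[\mu_+]$ and $\mathfrak M_-=\fH^{i-q}_r[\mu_-]$. Then there are $L_\pm\in\mathbb G\setminus\cW$ and a space $Y_0$ with long exact sequences
\begin{equation}\label{eq:wall}
\cdots\to\widetilde H_m(Y_0)\to\widetilde H_m(Y_{L_\pm})\to(\mathfrak M_\pm)_m\to\widetilde H_{m-1}(Y_0)\to\cdots .
\end{equation}
The subspace $L_+$ is admissible. If $q\ge1$, so is $L_-$. If $q=0$, then $Y_{L_-}$ is contractible.
\end{proposition}

\begin{proof}
\emph{Step 1: a degenerate subspace.} Let $J=I_p\oplus(-I_q)$. On the space of $(p+q)\times r$ matrices, the form $b\mapsto-\Tr b^*Jb$ has $\beta rp$ negative and $\beta rq$ positive squares. Choose a real subspace $\mathcal B$ on which it is non-singular, with $\mu_+$ negative and $\mu_-$ positive squares. Put
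\[
L_0=\left\{\begin{pmatrix}\alpha J&b\\ b^*&X\end{pmatrix}:\alpha\in\R,\ b\in\mathcal B,\ X\in\Sym_r,\ \Tr X=0\right\}\in\mathbb G ,
\]
and regard $\alpha$ as a functional on $L_0$. Consider the hyperplane $\{\alpha=1\}$ as a family of matrices. At the point $J\oplus0$, the eigenvalue $0$ has multiplicity $r$, and $\cH(b,X)=X$. Formula \eqref{eq:Q} gives $\cQ(b)=-\frac2r\Tr b^*Jb$. So this is a non-degenerate critical point of excess zero and index $\mu_+$.

\emph{Step 2: a generic point of the wall.} Choose a complement $N$ of $L_0$ that contains $I$. Parametrize a neighborhood of $L_0$ in $\mathbb G$ by the graphs $L_\theta$ of maps $\theta\in\Hom(L_0,N)$. Let $\G_\theta$ be the $r\times r$ block, as in Section~\ref{sec:morse}, of the family $y\mapsto y+\theta y$ on $\{\alpha=1\}$. Consider the equations
\[
\G_\theta(y)=\omega I,\qquad\langle B,d\G_\theta(y)\rangle=0,\qquad\Tr B=1
\]
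in the unknowns $(y,\omega,B)$. At $\theta=0$, $y=J\oplus0$, their linearization is invertible. Indeed, for a vector in its kernel, the first equation gives $\dot\omega=0$ and $\dot y\in\Ker\cH$. The second, restricted to $\Ker\cH$, gives $\dot y=0$, and then $\dot B=0$.

So for small $\theta$ the critical point persists. It remains non-degenerate, with the same multiplicity, excess and index, and its critical value $\omega(\theta)$ is smooth. Moreover $\omega(\theta+\tau\alpha(\cdot)I)=\omega(\theta)+\tau$, so $\{\omega=0\}$ is a smooth hypersurface. At a point of it, the critical matrix $A$ satisfies $AB=0$, where $B$ is now viewed as a matrix on $\FF^\nu$. Since $B$ is orthogonal both to $A$ and to the directions of the hyperplane, $(A,B)$ is a complementary pair. Thus $\{\omega=0\}\subset\cW$.

Choose $L\in\{\omega=0\}\setminus\cW'$ close to $L_0$, and transfer $\alpha$ to $L$. Near $L$, the hypersurfaces $\cW$ and $\{\omega=0\}$ coincide. Hence
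\[
L^\tau=\{y+\tau\alpha(y)I:y\in L\}
\]
is non-degenerate for small $\tau\ne0$. We put $L_\pm=L^{\mp\tau}$ for a small $\tau>0$.

\emph{Step 3: criticality.} Suppose that $y_\tau+\tau\alpha(y_\tau)I\ge0$, with $y_\tau\in L$ of norm one, along a sequence $\tau\to0$. Any limit $y$ of the $y_\tau$ is positive semidefinite and orthogonal to $B$. So $yB=0$, and $y$ is a multiple of $A$ by uniqueness. If $q\ge1$ this is impossible, because $A$ is indefinite. If $q=0$, then $\alpha(y)>0$, and pairing with $B$ gives $\tau\ge0$.

This proves the claims about admissibility. If $q=0$, then $L_-$ contains the negative definite matrix $-A-\tau I$, and $Y_{L_-}$ is star-shaped about it.

\emph{Step 4: the exact sequences.} Let $S\subset L$ be a smooth closed hypersurface that meets each ray once and transversally, and that agrees with $\{\alpha=\pm1\}$ near $\pm A$. On $S$ put $f=\li$ and $f_\tau=f+\tau\alpha$. Then $Y_{L^\tau}\simeq\{f_\tau<0\}$.

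By \eqref{eq:crit}, a critical point of $f$ at level $0$ gives a complementary pair of $L$, so it is $A$ or $-A$. The matrix $A$ has $p$ positive eigenvalues. So $f(A)=0$ exactly when $1\le i-p\le r$, and then $A$ is non-degenerate with local homology $\mathfrak M_+$. Otherwise $\mathfrak M_+=0$. Near $-A$ the family is the negative of the family near $A$, so the same holds for $-A$ with $q$ and $\mathfrak M_-$.

Non-degenerate critical points are isolated. So there is $\delta>0$ such that all critical points of $f$ with $|f|\le3\delta$ lie at level $0$. Near $\pm A$, the family defining $f_\tau$ differs from the one defining $f$ by the constant $\pm\tau I$. Elsewhere regularity is stable. Hence for small $\tau$, the critical points of $f_\tau$ with $|f_\tau|\le2\delta$ are these same points, now with $f_\tau(\pm A)=\pm\tau$. By Lemma~\ref{lem:global}, for small $\tau>0$,
\[
H_*(\{f_{\mp\tau}\le0\},\{f_{\mp\tau}\le-\delta\})\cong\mathfrak M_\pm,\qquad\{f_{\mp\tau}\le0\}\simeq Y_{L_\pm}.
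\]
Finally, for either sign of $\tau$, let $\eta=\max|f_\tau-f|$, which is small compared with $\delta$. In the chain
\[
\{f\le-\delta-\eta\}\subset\{f_\tau\le-\delta\}\subset\{f\le-\delta+\eta\}\subset\{f_\tau\le-\delta+2\eta\},
\]
any two consecutive inclusions compose to a homotopy equivalence. So $\{f_\tau\le-\delta\}$ has the homology of $Y_0:=\{f\le-\delta\}$, and \eqref{eq:wall} follows.
\end{proof}

\begin{corollary}\label{cor:wall}
In the setting of Proposition~\ref{prop:wall}:
\begin{enumerate}
\item If $q\ge1$ and $t^{\mu_+}\fT^{i-p}_r\neq t^{\mu_-}\fT^{i-q}_r$, then $\fT^i_{L_+}\ne\fT^i_{L_-}$.
\item If $q=0$, then $L_+$ satisfies the exact sequence \eqref{eq:LES} with $c=p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P_\pm$ be the Poincar\'e polynomial of $\mathfrak M_\pm$, and let $tD_\pm$ record the ranks of the connecting maps in \eqref{eq:wall}. The reduced Poincar\'e polynomials of $Y_{L_\pm}$ and $Y_0$ differ by $(P_\pm-tD_\pm)-D_\pm$. Both $P_\pm-tD_\pm$ and $D_\pm$ have non-negative coefficients. By \eqref{eq:BZ}, all exponents in $P_\pm$ have the same parity, so these two polynomials have no monomial in common. The difference therefore determines both of them, and hence $P_\pm$. This proves (1).

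If $q=0$, the sequence for $L_-$ gives $\widetilde H_{m-1}(Y_0)\cong(\fH^i_r)_m$. Substitute this into the sequence for $L_+$, and use $\mu_++1=d-s(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Case 1: $e\le\beta$.} Independence follows from \cite{BZ} for $e=0$ and from Theorem~\ref{thm:small}(1) otherwise.

\emph{Case 2: $e=\beta+1$.} By Example~\ref{ex:W}, both $\gamma=0$ and $\gamma=1$ occur. With the coefficients of Lemma~\ref{lem:ring}, the total Betti numbers differ by $2\binom{\nu-3}{i-2}>0$. So the groups vary, and for $\FF=\C$ so does the polynomial.

For $\FF=\R$ we compare $\fT^{[1]}$ and $\fT^{[2]}$ by means of \eqref{eq:BZ} and \eqref{eq:pascal}. If $\nu$ and $i$ are odd, they agree term by term. If $\nu$ is even, both equal $\fT^i_\nu$ for odd $i$, and both equal $t^{-2}\fT^i_\nu$ for even $i$. If $\nu$ is odd and $i$ is even, then $\fT^{[2]}=0\ne\fT^{[1]}$.

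\emph{Case 3: $d=1$.} Here $L=\R A$ is admissible exactly when $A$ is invertible and indefinite. If $A$ has $p$ positive eigenvalues, then $Y_L$ consists of one ray for each of the inequalities $p<i$ and $\nu-p<i$ that holds. If $\nu=2i-1$, exactly one always holds, so $\fH^i_L=0$. Otherwise $p=1$ gives one ray, while $p=\lfloor\nu/2\rfloor$ gives none or two. So the polynomial varies.

\emph{Case 4: $d\ge2$ and $e\ge\beta+2$, excluding Case 5.} Let $c$ be the largest integer with $s(c)<e$. Then $2\le c<\nu$. Put $r=\nu-c$ and
\[
\ell=d-s(r)-1=\beta rc-(e-s(c))<\beta rc .
\]
We have $\ell>0$. For $r=1$ this holds because $d\ge2$. For $r\ge2$, the bound $e\le s(c+1)$ gives $\ell\ge\beta(r-1)c-1>0$.

We look for $p,q\ge1$ with $p+q=c$ and $\fT^{i-p}_r\neq0$. The number $i-p$ can be any integer in the non-empty interval
\[
[\max(1,i-c+1),\ \min(r,i-1)].
\]
By \eqref{eq:BZ}, the search fails only if $\FF=\R$, $r$ is odd, and this interval is a single even integer. That integer is neither $1$ nor $r$, so $i-c+1=i-1$. Then $c=2$, $e\le s(3)=5$, and $\nu$ and $i$ are odd, which is Case 5.

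So suitable $p$ and $q$ exist. Since $0<\ell<\beta rc$, the system \eqref{eq:mu} has at least two solutions. The equality $t^{\mu_+}\fT^{i-p}_r=t^{\ell-\mu_+}\fT^{i-q}_r$ holds for at most one value of $\mu_+$. By Corollary~\ref{cor:wall}(1), the polynomial varies.

\emph{Case 5: $\FF=\R$, $3\le e\le5$, $\nu=2a+3$ and $i=2b+1$, with $1\le b\le a$.} The system \eqref{eq:mu} is solvable for $(p,q)=(2,0)$. When $e=5$ it is also solvable for $(p,q)=(3,0)$. Let $L_2$ and $L_3$ be the admissible subspaces given by Corollary~\ref{cor:wall}(2).

If $e\in\{3,4\}$, the polynomial is constant by Lemma~\ref{lem:pontr}. By \eqref{eq:LES}, the total $\Z_2$ Betti number for $L_2$ is at most $\binom{\nu-3}{i-1}+\binom{\nu-3}{i-3}$. For the subspace $W_1^\perp$ of Example~\ref{ex:W}, it is $\binom{\nu-1}{i-1}$ by Lemma~\ref{lem:ring}, and this is larger. So the groups vary.

Let $e=5$. In \eqref{eq:LES} for $L_2$, the first term has rational homology only in degrees congruent to $s(i)$ modulo $4$, and the third only in degrees congruent to $s(i)-1$. The connecting maps lower the degree by one, so they vanish over $\Q$. Hence
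\[
\fT^i_{L_2}(1)=\tbinom ab+\tbinom a{b-1}>\tbinom{a-1}{b}+\tbinom{a-1}{b-2}\ge\fT^i_{L_3}(1),
\]
where the last inequality comes from \eqref{eq:LES} for $L_3$. So the polynomial varies.
\end{proof}

\section{Arbitrary homotopy types: proof of Theorem~\ref{thm:univ}}

We may assume that $\Delta$ has vertex set $\{1,\dots,n\}$ and is not a simplex. In $\R^{n+1}$, with coordinates $x_0,\dots,x_n$, let $P$ be the open convex cone defined by
\[
-x_0<x_a<2x_0\quad(1\le a\le n),\qquad\sum_{a\in J}x_a<\big(|J|-\tfrac12\big)x_0\quad(J\text{ a non-face of }\Delta).
\]
Let $w$ be the number of these inequalities, and let $H_a=\{x_a>(1-\frac1{4n})x_0\}$.

If $J$ is a face, then $P\cap\bigcap_{a\in J}H_a$ contains the point with $x_a=1$ for $a\in J\cup\{0\}$ and $x_a=0$ otherwise. If $J$ is not a face, even the corresponding non-strict inequalities force $x=0$. Both properties survive a small perturbation of the $w+n$ linear forms involved. So we may assume that any $n+1$ of the forms are linearly independent. By the nerve theorem, $\bigcup_a(P\cap H_a)\simeq\Delta$.

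Write every inequality as $\varphi(x)<0$. Let $A(x)$ be the diagonal matrix of size $\nu=(w+1)n$ in which each form defining $P$ appears $n$ times and each form defining an $H_a$ appears once. The map $x\mapsto A(x)$ is injective; let $L$ be its range. The matrix $A(x)$ has at least $wn+1$ negative entries exactly when $x\in\bigcup_a(P\cap H_a)$. So for $i=n$ we have $Y_L\simeq\Delta$.

The full vertex set is not a face, so $L$ contains no definite matrix and is critical. Suppose that $(A(x),B)$ is a complementary pair. The diagonal of $B$ then gives a non-trivial linear relation, with non-negative coefficients, among the forms that vanish at $x$. But $x\neq0$, so at most $n$ distinct forms vanish at $x$, and they are linearly independent. This contradiction shows that $L$ is admissible. By Proposition~\ref{prop:dual}, $\cR^i_L\simeq\Delta$. \qed

\end{document}
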